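# The sharp worst-case likelihood ratio in logistic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chardon, Pathak and Zhivotovskiy determined the worst-case $(1-\delta)$-quantile of the logistic log-likelihood ratio up to universal constant factors. We determine its exact asymptotics: as $n/d\to\infty$, uniformly in $d\ge3$ and $\delta$, it equals
$$(1+o(1))\Big(\Big\lfloor\frac{d-1}2\Big\rfloor\log\frac nd+\log\frac1\delta\Big).$$
We also find the worst-case mean up to an additive $O(d)$. In even dimension the quantile has a second term, $\log\log\log n+\log\log\log\log n$, which is present when $\delta$ is below an explicit threshold and absent above it. The upper bounds combine a localization argument with the upper bound theorem for polytopes.

## 1. Introduction

Let $x_1,\dots,x_n,\theta^\star\in\mathbb R^d$ with $n\ge d$. Let $Y_i\in\{-1,1\}$ be independent, with $\mathbb P(Y_i=1)=\sigma(\langle x_i,\theta^\star\rangle)$ and $\sigma(t)=1/(1+e^{-t})$. The log-likelihood ratio is
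$$\Lambda=\sup_{\theta\in\mathbb R^d}\sum_{i=1}^n\log\frac{\sigma(Y_i\langle x_i,\theta\rangle)}{\sigma(Y_i\langle x_i,\theta^\star\rangle)}.$$
Let $M(n,d)$ and $Q_\delta(n,d)$ be the suprema, over all designs and all $\theta^\star$, of its mean and its $(1-\delta)$-quantile. Thus $Q_\delta$ is the smallest threshold for which the likelihood-ratio confidence set is always valid. Write $M^{\rm RD}\le M$ and $Q^{\rm RD}_\delta\le Q_\delta$ for the corresponding suprema over i.i.d. random designs. Throughout,
$$L=\log\frac nd,\qquad u=\log\frac1\delta,\qquad m=\Big\lfloor\frac{d-1}2\Big\rfloor .$$
The positive constants $c,C$ and those implicit in $O(\cdot)$ are universal. The constant $C_d$ depends only on $d$.

### Previous results

The best previous bounds that we know of are due to Chardon, Pathak and Zhivotovskiy [1]. Their main theorem [1, Theorem 2.1] gives, for $d\ge3$ and $\delta\le1/e$,
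$$c\,\big(d(L+1)+u\big)\le Q_\delta^{\rm RD}\le Q_\delta\le d(L+1)+u,$$
with $c\approx0.02$ in the proof, and $M\asymp M^{\rm RD}\asymp d(L+1)$. An upper bound of the same order also follows from the methods of [8]. For small $\delta$, [1] further shows that $Q_\delta(n,1)\asymp u$ and $Q_\delta(n,2)\asymp\log\log\log n+u$. The upper bound for $d=2$ is presented there as a proof sketch.

The bound $d(L+1)+u$ comes from the Shtarkov sum $\mathbb Ee^\Lambda$. That sum can be as large as $e^{dL}$ [1, Theorem 4.1], so a better estimate of it cannot lower the coefficient $d$.

### New results

**Theorem 1 (sharp leading term).**

(a) For all $n\ge d\ge3$,
$$mL+cd\le M(n,d)\le mL+Cd,\qquad M^{\rm RD}(n,d)=mL+O(d).$$

(b) As $n/d\to\infty$, uniformly in $d\ge3$ and $\delta\in(0,1)$,
$$Q_\delta(n,d)=(1+o(1))(mL+u).$$
The same holds for $Q^{\rm RD}_\delta$, uniformly in $d\ge3$ and $\delta\in(0,1/2)$.

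Part (b) follows from finite-sample bounds. Define
$$\omega=\log\log L+\log\log\log L\ \text{ if } L\ge16,\qquad \omega=1\text{ otherwise},$$
and let $\delta_m=e^{-m}m^m/m!$, with $\delta_0=1$.

**Theorem 2 (finite-sample quantiles).** Let $n\ge d\ge1$ and $\delta\in(0,1)$.

(a) $Q_\delta\ge mL+u$. If $d\ge3$ and $\delta<1/2$, then also $Q^{\rm RD}_\delta\ge mL+u$.

(b) If $d$ is odd, then $Q_\delta\le mL+u+Cd\log(2+u/d)$.

(c) If $d$ is even, then
$$Q_\delta\le mL+\omega+C(d+u)\quad\text{and}\quad Q_\delta\le mL+u+C_d\log(2+u+\log n).$$

(d) If $d$ is even and $\delta\ne\delta_m$, then
$$Q_\delta=mL+\omega\,\mathbf 1\{\delta<\delta_m\}+O\Big(d+u+\log\frac1{|\delta-\delta_m|}\Big).$$
Moreover, $M(n,2)=\omega+O(1)$.

For fixed $d$ and $\delta$, this determines $Q_\delta$ up to a bounded additive error, except at one level in each even dimension $d\ge4$. For example, $Q_\delta(n,4)$ equals $\log n+\omega+O_\delta(1)$ when $\delta<1/e$, and $\log n+O_\delta(1)$ when $\delta>1/e$.

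Part (b) is a special case of a bound that allows offsets and adapts to the size of the true margins. Given $v\in\mathbb R^n$ and a subspace $W\subset\mathbb R^n$, let $\mathbb P(Y_i=1)=\sigma(v_i)$ and
$$\Lambda=\sup_{z\in W}\sum_i\log\frac{\sigma(Y_i(v_i+z_i))}{\sigma(Y_iv_i)}.$$
Ordinary logistic regression is exactly the case $v\in W$, with $W$ the column space of the design.

**Theorem 3.** For every $v$ and every $W$ with $\dim W\le d\le n$, with probability at least $1-\delta$,
$$\Lambda\le\lfloor d/2\rfloor\min\{L,\|v\|_\infty\}+u+Cd\log(2+u/d).$$

In particular, the Wilks scale $d+u$ holds for *every* design when $\theta^\star=0$, or when the true margins are bounded. Among fixed designs with $d\ge3$, [1, Proposition 2.5] proves this at the origin for one three-dimensional design.

We do not optimize $C$. For bounded $n/d$, our worst-case upper bounds therefore do not improve those of [1].

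### Method and credit

We cover each Hellinger ball by few ellipsoids. On each ellipsoid the likelihood is regular, apart from a set of observations in which few unlikely labels occur. On that set only the shallow cells of a hyperplane arrangement matter, and their number grows with exponent $\lfloor d/2\rfloor$. When $v\in W$, homogeneity removes one more dimension.

The passage from Shtarkov sums to random arrangements, and the use of Vandermonde designs, come from [1]. We count shallow cells by the method of Clarkson and Shor [2]. The covering uses the leverage-score argument of Cohen et al. [3]. We also use Gaussian smoothing as in [4] and classical Hellinger peeling as in [7].

## 2. Notation

We work in the setting of Theorem 3. After changing the signs of some coordinates and labels, we may assume $v=-a$ with all $a_i\ge0$. Put
$$B_i=\mathbf 1\{Y_i=1\},\qquad p_i=\sigma(-a_i)\le\tfrac12,\qquad p(S)=\sum_{i\in S}p_i .$$
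We call $E=\{i:B_i=1\}$ the set of *errors*. For $x\in\mathbb R$ define
$$q_i(x)=\sigma(x-a_i),\qquad g_i(x)=\log\frac{q_i(x)}{p_i},\qquad \ell_i(x)=B_ix-\log(1-p_i+p_ie^x),$$
$$h_i(x)=\big(\sqrt{q_i(x)}-\sqrt{p_i}\big)^2+\big(\sqrt{1-q_i(x)}-\sqrt{1-p_i}\big)^2.$$
Write $\ell_S(z)=\sum_{i\in S}\ell_i(z_i)$ and $\ell=\ell_{[n]}$, and similarly for $h$. Then $\Lambda=\sup_W\ell$. We have $\ell_i=g_i$ for $i\in E$, and $\ell_i\le-\log(1-p_i)\le\log2$ otherwise. We often omit the argument $z_i$.

We use the following elementary facts:
$$|g_i(x)-\min(x,a_i)|\le\log2;\tag{1}$$
$$q_i\le2p_i+2h_i,\qquad q_i\le4h_i\ \text{ if }q_i\ge4p_i;\tag{2}$$
$$p_i\min(x^2,1)\le Ch_i(x),\qquad h_i(x/2)\le h_i(x);\tag{3}$$
$$\mathbb Ee^{\ell_i(x)}=1,\qquad \mathbb Ee^{\ell_i(x)/2}=1-\tfrac12h_i(x),\qquad \ell_i(x)\le2\ell_i(x/2)-h_i(x).\tag{4}$$
Here (1) follows from $\frac12e^{\min(t,0)}\le\sigma(t)\le e^{\min(t,0)}$, and (2) from $h_i\ge(\sqrt{q_i}-\sqrt{p_i})^2$. For (3), note that $h_i$ is monotone on each side of $0$, and that $(\sqrt{q_i})'=\frac12\sqrt{q_i}(1-q_i)\ge c\sqrt{p_i}$ on $[-1,1]$. The inequality in (4) follows from the identity $\ell_i(x)-2\ell_i(x/2)=2\log(1-h_i(x)/2)$.

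We also use $1-t\ge e^{-2t}$ for $0\le t\le\frac12$, and
$$\sum_{j\le D}\binom Nj\le\gamma^{-D}(1+\gamma)^N\qquad(0<\gamma\le1).\tag{5}$$

## 3. Counting small sets cut out by half-spaces

McMullen's upper bound theorem [6] implies that a $D$-dimensional polytope with $f$ facets has at most $2\sum_{j\le\lfloor D/2\rfloor}\binom fj$ vertices.

Half-spaces below may be open, closed, or the whole space. Given half-spaces $H_1,\dots,H_N\subset\mathbb R^D$, a *pattern* is a set of the form $\{i:\theta\in H_i\}$. We use two reductions.

*General position.* Choose a representative point for each pattern. Replace each $H_i$ by a proper open half-space that contains the same representatives and has none on its boundary. Enclose the representatives in the interior of a simplex. Then perturb all hyperplanes, including those of the simplex, into general position. No pattern is lost. In particular there are at most $\sum_{j\le D}\binom Nj$ patterns, the maximal number of cells of an arrangement. Removing any subfamily of the half-spaces from the simplex leaves a simple polytope or the empty set.

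*Dehomogenization.* Let $U\subset\mathbb R^n$ be a linear space of dimension at most $D+1$. All nonempty sets $\{i:z_i>0\}$ with $z\in U$ are realized on two affine subspaces of dimension at most $D$. Indeed, choose a linear functional that vanishes on none of finitely many representatives, and rescale the representatives so that it equals $\pm1$.

**Lemma 4 (Clarkson–Shor bound).** For $k\ge D\ge1$ and $0<\gamma\le1$, the number of patterns of size at most $k$ is at most
$$(Ck/D)^D\,\gamma^{-\lfloor D/2\rfloor}(1+\gamma D/k)^N.$$

*Proof.* Pass to general position. Each such pattern gives a cell inside the simplex. A vertex of that cell lies in at most $k$ of the open half-spaces, and each vertex belongs to at most $2^D$ cells.

Select each half-space independently with probability $\pi=D/(2k)$, and remove the selected ones from the simplex. A vertex as above is a vertex of the remaining polytope with probability at least $\pi^D(1-\pi)^k\ge(\pi/e)^D$. By the upper bound theorem and (5), the expected number of vertices of this polytope is at most $2\gamma^{-\lfloor D/2\rfloor}2^{D+1}(1+\gamma\pi)^N$. Comparing the two estimates proves the lemma. ∎

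**Lemma 5 (sparse Shtarkov sums).** Let $U\subset\mathbb R^n$ be an affine space of dimension at most $D$, and let $k\ge D\ge1$. Let $F_i:\mathbb R\to[0,1]$, $i\in A$, be nondecreasing, with $\sum_{i\in A}\sup F_i\le\nu$. Then
$$\sum_{S\subset A,\ |S|\le k}\ \sup_{z\in U}\prod_{i\in S}F_i(z_i)\prod_{i\in A\setminus S}(1-F_i(z_i))\le(Ck/D)^D(1+\nu/k)^{\lfloor D/2\rfloor}.$$

*Proof.* Parametrize $U$ affinely by $\mathbb R^D$, and let $\xi_i$ be independent and uniform on $[0,1]$. Each set $H_i=\{z:F_i(z_i)>\xi_i\}$ is empty or a half-space. It is nonempty with probability at most $\sup F_i$.

The displayed product is the probability that $z$ has pattern $S$. So the sum is at most the expected number of patterns of size at most $k$. Apply Lemma 4 to the $N$ nonempty sets $H_i$, with $\gamma=k/(k+\nu)$. By independence, $\mathbb E(1+\gamma D/k)^N\le e^{\gamma D\nu/k}\le e^D$. ∎

**Lemma 6.** Let $U\subset\mathbb R^n$ be an affine space of dimension at most $D=2m+1$. Fix thresholds $t_i\in\mathbb R\cup\{\infty\}$ and put $S(z)=\{i\in A:z_i>t_i\}$. For $\eta>0$,
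$$\mathbb P\big(\exists z\in U:\ p(S(z))\le\eta,\ |S(z)\cap E|\ge m+1\big)\le C^D(1+p(A)/D)^m\,\eta.$$
The same bound holds if $U$ is a linear space of dimension at most $2m+2$ and all $t_i\in\{0,\infty\}$.

*Proof.* We may assume $\eta\le1$. Put $F_i(x)=\min\{p_i/(2\eta),1\}\mathbf 1\{x>t_i\}$. If $p(S(z))\le\eta$, then $F_i(z_i)=p_i/(2\eta)$ on $S(z)$, and $\prod_{i\in A}(1-F_i(z_i))\ge\frac12$.

Take a union bound over all $(m+1)$-element sets contained in some such $S(z)$. By Lemma 5 with $k=D$, the probability is at most
$$2(2\eta)^{m+1}C^D\Big(1+\frac{p(A)}{2\eta D}\Big)^m\le4\eta\,C^D\big(2+p(A)/D\big)^m.$$
The linear case follows by dehomogenization. ∎

The next lemma is a weak form of Matoušek's shallow cutting lemma [5]. It is needed only for the second bound of Theorem 2(c).

**Lemma 7.** Let $\dim W\le d=2m+2$ and $t\ge1$. There is a family of at most $C_d(1+n/t)^m\log n$ subsets of $[n]$, each of size at most $C_dt\log n$, such that every set $\{i:z_i>0\}$ of size at most $t$, with $z\in W$, is contained in a member of the family.

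*Proof.* Dehomogenize to dimension $D=2m+1$ and pass to general position. Select each half-space with probability $1/(2t)$, and let $P$ be the part of the simplex that remains. The representative of a given pattern of size at most $t$ lies in $P$ with probability at least $1/2$.

With probability at least $3/4$, at most $4n/t$ half-spaces are selected and every vertex of $P$ lies in at most $C_dt\log n$ of the original half-spaces. The first condition follows from Markov's inequality. For the second, take a union bound over the at most $(n+D+1)^D$ vertices of the arrangement: one that lies in $x$ half-spaces survives with probability at most $e^{-x/(2t)}$.

Suppose both conditions hold, and choose a vertex in each face of $P$. The simplices spanned by the chosen vertices along complete flags of faces cover $P$. This follows by induction on dimension, following the ray from the chosen vertex through a given point to the boundary. Since $P$ is simple, it has $D!$ flags per vertex, and hence at most $C_d(1+n/t)^m$ flags.

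To each simplex assign the set of half-spaces containing at least one of its vertices. This set has size at most $C_dt\log n$ and contains the pattern of every point of the simplex. Thus one trial covers a given pattern with probability at least $1/4$. There are at most $(n+1)^D$ patterns, so $C_d\log n$ independent trials cover all the required ones with positive probability. ∎

## 4. Localization

Fix $s\ge d$ and put $r=s/30$. Call an event *negligible* if its probability is at most $e^{Cd-cs}$. A bound of this form survives multiplication by $(Cs/d)^{Cd}$, and in particular by $s\le(2s/d)^d$, after a change of constants.

For $R\subset[n]$, let $z_R$ be the restriction of $z$ to $R$, and put
$$\kappa_i(R)=\sup\{z_i^2:z\in W,\ \|z_R\|_2\le1\}\in[0,\infty].$$
For a large universal constant $C_0$, call $R$ *good* if $\sum_ip_i\min\{1,\kappa_i(R)\}\le C_0s$. Define
$$\mathcal Z_R=\{z\in W:\ h(z)\le s,\ \|z_R\|_2^2\le C_0d\}.$$

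**Lemma 8 (covering).** For any events $\mathcal B_z$ determined by the labels,
$$\mathbb P\Big(\bigcup_{z\in W,\ h(z)\le s}\mathcal B_z\Big)\le e^{Cd}\max_{R\text{ good}}\mathbb P\Big(\bigcup_{z\in\mathcal Z_R}\mathcal B_z\Big).$$

*Proof.* Independently of the labels, put each $i$ in $R$ independently with probability $p_id/s$. By Fubini's theorem, it suffices to show that for each $z$ with $h(z)\le s$, with probability at least $e^{-Cd}$ the set $R$ is good and $z\in\mathcal Z_R$.

Let $J=\{i:|z_i|>1\}$. By (3), $p(J)\le Cs$, so $R\cap J=\emptyset$ with probability at least $e^{-Cd}$. Condition on this event. Then (3) gives $\mathbb E\|z_R\|_2^2\le Cd$.

The numbers $\kappa_i(R)$, $i\in R$, are the diagonal entries of the orthogonal projection onto $\{w_R:w\in W\}$. They therefore sum to at most $d$. The definition also gives $\min\{1,\kappa_i(R)\}\le2\kappa_i(R\cup\{i\})$. Since $R\cup\{i\}$ is independent of the event $\{i\in R\}$,
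$$\mathbb E\sum_{i\notin J}p_i\min\{1,\kappa_i(R)\}\le\frac{2s}d\,\mathbb E\sum_{i\in R}\kappa_i(R)\le2s.$$
The indices in $J$ contribute at most $Cs$. By Markov's inequality, for large $C_0$ both required conditions hold with conditional probability at least $1/2$. ∎

For the rest of this section, fix a good $R$ and put
$$A=\{i:\kappa_i(R)>1\},\qquad k=(4C_0+4)s,\qquad L_v=\min\{L,\|v\|_\infty\}.$$
Then $p(A)\le C_0s$. Since $\mathbb Ee^{|E\cap A|}\le e^{2p(A)}$ and $p_i\ge\frac12e^{-\|v\|_\infty}$, we have
$$\mathbb P(|E\cap A|>k)\le e^{-s},\qquad |A|\le ke^{L_v}.\tag{6}$$
By (1) and (2), every $z$ with $h(z)\le s$ satisfies
$$p\big(\{i\in A:\min(z_i,a_i)\ge y\}\big)\le2e^{-y}\sum_{i\in A}q_i\le ke^{-y}.\tag{7}$$

**Lemma 9 (the regular part).** $\ \mathbb E\sup_{z\in\mathcal Z_R}e^{\ell_{A^c}(z)}\le(Cs/d)^d$.

*Proof.* Let $U=\{w_R:w\in W\}$, a Euclidean space of dimension at most $d$. For $i\notin A$ there is $y_i\in U$ with $\|y_i\|^2=\kappa_i\le1$ and $z_i=\langle y_i,z_R\rangle$ for all $z\in W$. Let $Z$ be the integral of $\exp\sum_{i\notin A}\ell_i(\langle y_i,\theta\rangle)$ against the standard Gaussian measure on $U$. By (4), $\mathbb EZ=1$.

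Fix $z\in\mathcal Z_R$ and put $\gamma=d/s\le1$. The relative entropy of $N(z_R,\gamma I)$ with respect to $N(0,I)$ is at most $\frac12C_0d+\frac d2\log(s/d)$. For $\theta\sim N(z_R,\gamma I)$, Jensen's inequality gives
$$\ell_i(z_i)-\mathbb E_\theta\ell_i(\langle y_i,\theta\rangle)=\mathbb E_\theta\log\big(1-q_i+q_ie^{\langle y_i,\theta-z_R\rangle}\big)\le q_i(e^{\gamma\kappa_i/2}-1)\le\gamma q_i\kappa_i.$$
By (2) and the goodness of $R$, the sum of these terms over $i\notin A$ is at most $\gamma(2C_0s+2s)\le Cd$. The Gibbs variational inequality now gives
$$\ell_{A^c}(z)\le\log Z+Cd+\tfrac d2\log(s/d).$$
Exponentiate, take the supremum over $z$, and take expectations. ∎

Define
$$G_i^+=(g_i-7)_+,\qquad G_i^-=(-g_i-2)_+,\qquad\Phi(z)=\sum_{i\in E\cap A}\big(G_i^+(z_i)-G_i^-(z_i)\big).$$

**Lemma 10.** Outside a negligible event, $\ell(z)\le\Phi(z)+2r-h(z)$ for all $z\in\mathcal Z_R$.

*Proof.* If $z\in\mathcal Z_R$, then $z/2\in\mathcal Z_R$. So (4), Lemma 9 and Markov's inequality give $\ell_{A^c}\le r-h_{A^c}$ on $\mathcal Z_R$, outside a negligible event.

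For $i\in A$ put $f_i=2(e^{\min(\ell_i,7)/2}-1)$. Since $f_i\ge\min(\ell_i,7)$ and $f_i\ge-2$, we have $\ell_i\le f_i+B_i(G_i^+-G_i^-)$. By (4), $\mathbb Ef_i\le-h_i$. Also $f_i-\mathbb Ef_i=(B_i-p_i)\phi_i(z_i)$, where
$$\phi_i=2\min\{\sqrt{q_i/p_i},\,e^{7/2}\}-2\sqrt{(1-q_i)/(1-p_i)}$$
is nondecreasing and $|\phi_i|\le b:=2e^{7/2}$. It remains to show that
$$X=\sup_{z\in W}\sum_{i\in A}(B_i-p_i)\phi_i(z_i)$$
is at most $r$ outside a negligible event. The sample space is finite, so it suffices to bound suprema over finite subsets of $W$, uniformly.

Write $\phi_i(z_i)/b$ as the average over $y\in[-b,b]$ of $\chi_i^y(z)=2\cdot\mathbf 1\{\phi_i(z_i)>y\}-1$. Let $B'$ be an independent copy of $B$. For $0<\lambda\le1$, Jensen's inequality gives
$$\mathbb Ee^{\lambda X/b}\le\sup_y\mathbb E\exp\Big(\lambda\sup_z\sum_{i\in A}(B_i-B_i')\chi_i^y(z)\Big).$$
Condition on $I=\{i\in A:B_i\ne B_i'\}$. The differences on $I$ are independent uniform signs. The vectors $(\chi^y_i(z))_{i\in I}$ encode half-space patterns, so by (5) there are at most $\lambda^{-2d}e^{\lambda^2|I|}$ of them. Hence
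$$\mathbb Ee^{\lambda X/b}\le\lambda^{-2d}\,\mathbb Ee^{3\lambda^2|I|/2}\le\lambda^{-2d}e^{7\lambda^2C_0s}.$$
Markov's inequality, with a small universal $\lambda$, finishes the proof. ∎

**Lemma 11.** For each fixed $\lambda\in(0,\infty]$, outside a negligible event, all $z\in\mathcal Z_R$ satisfy
$$\sum_{i\in E\cap A}\min\{G_i^+,\lambda\}\le\lfloor d/2\rfloor\min\{\lambda,L_v\}+r.$$

*Proof.* Put $F_i=p_i(e^{\min(G_i^+,\lambda)}-1)$. These functions are nondecreasing, and $\sum_{i\in A}\sup F_i\le ke^{\min(\lambda,L_v)}$ by (6) and $p(A)\le k$.

If $F_i>0$, then $F_i\le e^{-7}q_i\le4e^{-7}h_i$ by (2). So on $\mathcal Z_R$ we have $\sum F_i\le r/4$ and $\prod(1-F_i)\ge e^{-r/2}$. Now expand
$$\exp\sum_{i\in E\cap A}\min\{G_i^+,\lambda\}=\sum_{S\subset E\cap A}\ \prod_{i\in S}\frac{F_i}{p_i}.$$
Take the supremum over $\mathcal Z_R$, multiply by $\mathbf 1\{|E\cap A|\le k\}$, and take expectations. By Lemma 5, the result is at most
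$$\sum_{S\subset A,\ |S|\le k}\ \sup_{\mathcal Z_R}\prod_{i\in S}F_i\le e^{r/2}(Cs/d)^d\,e^{\lfloor d/2\rfloor\min(\lambda,L_v)}.$$
Apply Markov's inequality and (6). ∎

**Lemma 12 (peeling).** Let $\Theta$ be a function of the labels. Suppose that for every $s\ge d$ and every good $R$, outside a negligible event, $\Phi\le\Theta+5r$ on $\mathcal Z_R$. Put $s_0=C(d+u)$ with $C$ sufficiently large. Then, with probability at least $1-\delta/4$,
$$\Lambda\le\Theta+s_0,\qquad\text{and}\qquad\ell(z)\le\Theta\ \text{ for all $z\in W$ with }h(z)>s_0.$$

*Proof.* By Lemmas 8 and 10, outside a negligible event, $\ell(z)\le\Theta+s/2-h(z)$ whenever $h(z)\le s$. Apply this with $s=2^js_0$ for all $j\ge0$. The failure probabilities sum to at most $\delta/4$. If $h(z)>s_0$, use the value of $s$ with $s/2<h(z)\le s$. Otherwise use $s_0$. ∎

### Proof of Theorem 3 and Theorem 2(b)

By Lemma 11 with $\lambda=\infty$, Lemma 12 applies with $\Theta=\lfloor d/2\rfloor L_v$. It remains to treat the region $h(z)\le s:=s_0$.

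For a good $R$, Lemma 5 with $F_i=q_i$, together with (6), gives
$$\mathbb E\Big[\mathbf 1\{|E\cap A|\le k\}\sup_{W}e^{\ell_A}\Big]\le(Cs/d)^de^\Theta.$$
The labels on $A$ and on $A^c$ are independent. So Lemmas 8 and 9, (6) and Markov's inequality yield
$$\mathbb P\Big(\sup_{h(z)\le s}\ell(z)>\Theta+t\Big)\le e^{Cd}\big(e^{-s}+(Cs/d)^{2d}e^{-t}\big).\tag{8}$$
This is at most $\delta/2$ for $t=u+Cd\log(2+u/d)$, which proves Theorem 3. For odd $d$ we have $\lfloor d/2\rfloor=m$, which gives Theorem 2(b). ∎

## 5. Upper bounds in even dimension

In this section $d=2m+2$ and $a\in W$. Call an index $i$ *high* if $a_i>L/4$, and let $N$ be the number of high errors.

### 5.1 Saving one logarithm

**Proposition 13.** The hypothesis of Lemma 12 holds with $\Theta=mL+\omega\mathbf 1\{N=m\}$. In particular, with probability at least $1-\delta$,
$$\Lambda\le mL+\omega\,\mathbf 1\{N=m\}+C(d+u).\tag{9}$$

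*Proof.* Fix $s$ and a good $R$. If $s/d$ is bounded, every event is negligible, so assume $r\ge\max\{8,\sqrt{C_0d}\}$. If $L<2r$, Lemma 11 gives $\Phi\le(m+1)L+r\le mL+3r$. So assume also $L\ge2r$.

**Step 1: a violation requires $m+1$ errors with large gains.** Outside a negligible event, for all $z\in\mathcal Z_R$,
$$\sum_{i\in E\cap A}\min\{G_i^+,2r\}\le2r(m+1)+r,\qquad\sum_{i\in E}(a_i-L)_+\le r.\tag{10}$$
The first bound is Lemma 11. The second follows from
$$\mathbb E\exp\Big(\tfrac12\sum_{i\in E}(a_i-L)_+\Big)\le\exp(ne^{-L})=e^d.$$

Assume (10), and suppose that $\Phi(z)>\Theta+5r$ for some $z\in\mathcal Z_R$. List the errors in $A$ as $i_1,i_2,\dots$ in decreasing order of $G_i^+$. Let $G_{(1)}\ge G_{(2)}\ge\cdots$ be the corresponding values, padded with zeros. By (1),
$$\min(z_i,a_i)>G_i^+\quad\text{whenever }G_i^+>0.\tag{11}$$

The first bound in (10) forces $G_{(m+2)}<2r$. Put $\gamma_j=\min\{\max(G_{(j)},2r),L\}$. Then (10) and (11) give
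$$\sum_jG_{(j)}\le r+\sum_{j\le m+1}\max(G_{(j)},2r)\le2r+\sum_{j\le m+1}\gamma_j.$$
With $\Delta=\sum_{i\in E\cap A}G_i^-$, it follows that
$$\sum_{j\le m+1}\gamma_j>mL+\omega\mathbf 1\{N=m\}+\Delta+3r.$$
The $\gamma_j$ are nonincreasing and at most $L$. Hence $\gamma_{m+1}>\omega\mathbf 1\{N=m\}+\Delta+3r$, and $\gamma_j>(L+3r)/2$ for $j\le m$. In particular $G_{(j)}\ge\gamma_j$ for $j\le m+1$.

Write $i_*=i_{m+1}$ and $T=\lfloor\gamma_{m+1}\rfloor$. Using (10) and (11) again, we obtain
$$\omega\mathbf 1\{N=m\}+\Delta+2r\le T\le L,\qquad z_{i_*}>T,\qquad T<a_{i_*}\le2L,\tag{12}$$
$$L/2<a_{i_j}\le2L,\qquad z_{i_j}>\tfrac12\max\{L,a_{i_j}\}\qquad(j\le m).\tag{13}$$
In particular $N\ge m$.

**Step 2: such a configuration is unlikely.** For $0<b\le L/2$ and $0<\tau\le1/2$, let $\mathcal C(b,\tau)$ be the event that, for some $z\in\mathcal Z_R$, the set
$$\{i\in A:\ a_i\ge b,\ z_i-\tau a_i>0\}$$
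contains at least $m+1$ errors. By (7), this set has $p$-mass at most $ke^{-\tau b}$. Since $z-\tau a\in W$, the linear case of Lemma 6 gives
$$\mathbb P(\mathcal C(b,\tau))\le\Xi e^{-\tau b},\qquad\Xi=(Cs/d)^{2d}.$$
For the vector $z$ of Step 1, the set always contains $i_1,\dots,i_m$, by (13). So $\mathcal C(b,\tau)$ occurs as soon as it also contains $i_*$. Fix the integer $T$ and distinguish four cases.

*Case 1: $a_{i_*}\le2T$.* By (12), $\mathcal C(T/2,1/2)$ occurs. This has probability at most $\Xi e^{-T/4}$.

*Case 2: $a_{i_*}\ge L/64$.* By (12), $\mathcal C(L/64,T/(2L))$ occurs. This has probability at most $\Xi e^{-T/128}$.

*Case 3: $2T<a_{i_*}<L/64$ and $N=m$.* Here $T\ge\omega+2r$. Choose $b=2T(1+1/T)^j$, with $j\ge0$ an integer, so that $b\le a_{i_*}<b(1+1/T)$. There are at most $3T\log L$ possible values of $b$. With $\tau=(T-1)/b$ we have $\tau a_{i_*}<T$, so $\mathcal C(b,\tau)$ occurs. Summed over $b$ and over $T\ge\omega+2r$, the probability is at most
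$$\sum_{T\ge\omega+2r}3\,\Xi\,Te^{1-T}\log L\le C\,\Xi\,e^{-r}\,\omega e^{-\omega}\log L\le C\,\Xi\,e^{-r}.$$
The last step uses $\omega e^{-\omega}\log L=\omega/\log\log L\le2$.

*Case 4: $2T<a_{i_*}<L/64$ and $N>m$.* Here $T<L/128$. We first find a high index $o$ with $|z_o|\le2T$.

- If some high index lies outside $A$, fix one such index $o$ in advance. Then $|z_o|\le\sqrt{C_0d}\le2T$.
- Otherwise there is a high error $o\in A\setminus\{i_1,\dots,i_{m+1}\}$. It satisfies $G_o^+\le G_{(m+2)}<2r\le T$ and $G_o^-\le\Delta\le T$. By (1), $|\min(z_o,a_o)|\le T+8\le2T$. Since $a_o>L/4>2T$, this gives $|z_o|\le2T$.

Put $z'=z-(z_o/a_o)a$. This vector lies in $W_o=\{w\in W:w_o=0\}$, which has dimension at most $2m+1$. Also $|z_i'-z_i|\le8Ta_i/L$. Define thresholds
$$t_i=\begin{cases}3T/4,&T\le a_i<L/64,\\ 3L/8,&L/2\le a_i\le2L,\\ \infty,&\text{otherwise}.\end{cases}$$
In the first range $|z_i'-z_i|\le T/8$, and in the second $|z'_i-z_i|\le L/8$. So $S(z')=\{i\in A:z_i'>t_i\}$ contains $i_1,\dots,i_{m+1}$, and $\min(z_i,a_i)\ge T/2$ on $S(z')$. By (7), $p(S(z'))\le ke^{-T/2}$.

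Thus the event of Lemma 6 occurs with $U=W_o$ and $\eta=ke^{-T/2}$. For fixed $o$, it has probability at most $\Xi e^{-T/2}$. It is independent of $B_o$, since $o\notin S(w)$ for all $w\in W_o$. Summing over $o\in A$ with weights $p_o$ in the second alternative, Case 4 has probability at most $(1+p(A))\Xi e^{-T/2}$.

Finally, sum the bounds of Cases 1, 2 and 4 over $T\ge2r$, and add the bound of Case 3. The total is negligible. ∎

This proves the first bound of Theorem 2(c). Integrating (9) also gives $M(n,2)\le\omega+C$.

### 5.2 The threshold and the mean

Let $\mu=\mathbb EN$.

**Upper bound in Theorem 2(d).** Only the case $\eta:=\delta-\delta_m>0$ remains. If $\omega\le C(d+\log(1/\eta))$ for a large constant $C$, then (9) suffices. Otherwise $L$ is large, $m\le\omega$, and $\eta\ge e^{-\omega}$. High indices have $p_i\le e^{-L/4}$, so
$$\mathbb P(N=m)\le e^{-\mu}\frac{\mu^m}{m!}(1-e^{-L/4})^{-m}\le\delta_m(1-e^{-L/4})^{-m}\le\delta_m+\eta/2.$$
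Now apply (9) with failure probability $\eta/2$. ∎

**The bound $M\le mL+Cd$ for even $d\ge4$.** If $\omega\le Cd$, integrate (9). So assume that $L$ is large and $m\le\omega$.

When $N=0$, the high indices contribute at most $2\mu$ to $\ell$. Apply Theorem 3 to the other indices, setting the high coordinates of $v$ and $W$ to zero. Their contribution is at most $(m+1)L/4$ plus a nonnegative variable of mean $O(d)$. Since $m\ge1$, we have $(m+1)L/4\le mL-L/2$. Combining this with (9) gives
$$\mathbb E\Lambda\le mL+Cd+\omega\,\mathbb P(N=m)-(L/2-2\mu)_+\,\mathbb P(N=0).$$
If $\mu\ge4\omega$, then $\mathbb P(N=m)\le2^m\mathbb E2^{-N}\le2^me^{-\mu/2}\le e^{-\omega}$, and the third term is bounded. If $\mu<4\omega$, the subtracted term is at least $(L/2-8\omega)e^{-8\omega}$, which exceeds $\omega$ for large $L$. ∎

### 5.3 The second bound of Theorem 2(c)

Put $s=s_0+\log n$. By Proposition 13, with probability at least $1-\delta/4$, every $z$ with $h(z)>s$ has $\ell(z)\le mL+\omega$. It remains to treat $h(z)\le s$.

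Fix a good $R$. Split $A$ into $A_0,A_1,A_2$ according to whether $a_i<1$, $1\le a_i\le2s$, or $a_i>2s$. Then $|A_0|\le k$ and $p(A_2)\le e^{-s}$. So outside an event of probability $e^{-s}$, the set $A_2$ contains no error and $\ell_{A_2}\le2$. The exponential moments for $A^c$ and $A_0$ are at most $s^{C_d}$, by Lemmas 9 and 5.

For $S\subset A_1$ put $P_w(S)=\prod_{i\in S}\sigma(w_i)\prod_{i\in A_1\setminus S}\sigma(-w_i)$. We claim that
$$\sum_{S\subset A_1,\ |S|\le k}\ \sup_{w\in W}P_w(S)\le n^ms^{C_d}.\tag{14}$$
Since $a\in W$, the left side equals $\mathbb E[\mathbf 1\{|E\cap A_1|\le k\}\sup_We^{\ell_{A_1}}]$. Given (14), the argument for (8) yields $Q_\delta\le m\log n+u+C_d\log s$, which is the required bound.

To prove (14), put $\beta=k\log(n+1)$. The terms that are at most $e^{-\beta}$ sum to at most $1$. For every other $S$, choose $w\in W$ such that $P_w(S)$ is at least $e^{-\beta}$ and at least half the supremum. Then $w_i>-\beta$ on $S$, and $w_i<\beta$ on $A_1\setminus S$. Consequently
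$$\Omega_S=\{i\in A_1:w_i+\beta a_i>0\}$$
contains $S$, and $|w_o|\le\beta a_o$ for each $o\in\Omega_S\setminus S$. Since $w+\beta a\in W$, Lemma 7 applies to the sets $\Omega_S$, after setting the coordinates outside $A_1$ to zero.

First consider the sets $S$ with $|\Omega_S|\le4k$. Use Lemma 7 with $t=4k$, and apply Lemma 5 inside each covering set, dropping the factors outside it. These terms contribute at most $n^ms^{C_d}$.

Group the remaining sets by $t/2<|\Omega_S|\le t$, where $t=2^jk$ and $8k\le t<2n$. In such a group, each $S$ has at least $t/4$ indices $o\in\Omega_S\setminus S$. For each of them, choose $0\le\tau<1/(2sk)$ so that $w'=w-\tau a$ satisfies
$$w'_o/a_o\in\tfrac1{2sk}\mathbb Z\cap[-\beta-1,\beta].$$
Each coordinate in $A_1$ decreases by at most $1/k$, so $P_{w'}(S)\ge P_w(S)/e$.

Fix a covering set $K$ from Lemma 7, an index $o\in K\cap A_1$, and one of the at most $C\beta sk$ values of $w'_o$. This confines $w'$ to an affine space of dimension at most $2m+1$. By Lemma 5, the corresponding sum over $S\subset K$ is at most $(Ck)^d(1+|K|)^m$. Each $S$ is counted at least $t/4$ times, so the group contributes at most
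$$C_d\Big(\frac nt\Big)^m\log n\cdot\frac{t\log n}{t}\cdot\beta sk\cdot k^d(t\log n)^m\le n^ms^{C_d}.$$
There are $O(\log n)$ groups. This proves (14). ∎

## 6. Lower bounds

In this section the probabilities $p_i=\sigma(v_i)\in(0,1)$ are arbitrary, and we call $B_i=1$ a *success*. We use Vandermonde designs with geometrically spaced nodes. Such a design can fit a final segment of the labels perfectly while leaving the earlier predictions unchanged.

**Lemma 14.** Let $t_1<\dots<t_n$ be integers, and let
$$V_\rho^D=\{(f(\rho^{t_i}))_{i\le n}:\ f\text{ a polynomial},\ \deg f\le D,\ f(0)=0\}.$$
Suppose the sequence $B_j,\dots,B_n$ changes value at most $D-1$ times. Then there are $z^\rho\in V^D_\rho$ such that, as $\rho\to\infty$, $z_i^\rho\to0$ for $i<j$ and $(2B_i-1)z_i^\rho\to+\infty$ for $i\ge j$. Consequently $\ell(z^\rho)$ tends to minus the log-probability of the observed segment $B_j,\dots,B_n$.

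*Proof.* Take
$$f(x)=(2B_j-1)\,\rho^{1/2-t_j}\,x\prod_{j\le l<n:\ B_l\ne B_{l+1}}\big(1-x\rho^{-t_l-1/2}\big).$$
At $x=\rho^{t_i}$, the factor indexed by $l$ tends to $1$ if $i\le l$, and to $-\infty$ if $i>l$. The factor $\rho^{1/2-t_j}x$ tends to $0$ if $i<j$, and to $\infty$ otherwise. ∎

Each construction below has finitely many outcomes, with a law that does not depend on $\rho$. The limits are therefore approached uniformly over the outcomes. For fixed designs we take $t_i=i$.

### 6.1 The leading term in fixed design

If $m=0$, use a single nonzero design vector, with success probability $\gamma>\delta$. Letting $\gamma\downarrow\delta$ gives $Q_\delta\ge u$.

Let $m\ge1$. Split $[n]$ into $m$ blocks of size at least $\lfloor n/m\rfloor$, the first of size $\lceil n/m\rceil$. Let $W$ be spanned by $v$ and by one copy of $V_\rho^2$ on each block. Then $\dim W\le2m+1\le d$.

Consider a block of size $l$, and let $j\in\{0,\dots,l\}$ be the position of its last success, with $j=0$ if there is none. We can give $j$ any positive law $(\pi_0,\dots,\pi_l)$ by taking $p_i=\pi_i/(\pi_0+\dots+\pi_i)$. The segment starting at $\max(j,1)$ changes value at most once and has probability $\pi_j$. By Lemma 14, the block contributes $\log(1/\pi_j)-o(1)$.

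With uniform laws, every outcome has $\Lambda\ge m\log(n/m)-o(1)$. Hence
$$M(n,d)\ge m\log(n/m)\ge mL+m\log2\ge mL+cd.\tag{15}$$
For the quantile, change the law in the first block to $\pi_1=\dots=\pi_l=\gamma/l$, where $\delta<\gamma<1$. With probability $\gamma$ we get $\Lambda\ge m\log(n/m)+\log(1/\gamma)-o(1)$. Letting $\gamma\downarrow\delta$ gives $Q_\delta\ge mL+u$.

### 6.2 The leading term in random design

Let $m\ge1$, and let $J$ be uniform on $\{1,\dots,K\}$. Use the random design vector
$$\big(\sigma^{-1}(p(J)),\ \rho^J,\ \rho^{2J},\dots,\rho^{2mJ}\big),$$
padded with a zero if $d$ is even, and take $\theta^\star=(1,0,\dots,0)$. Let $\rho\to\infty$ and then $K\to\infty$. The sampled values of $J$ are distinct with probability tending to one. Order the sample by them.

If there are at least $m$ successes, the segment starting at the $m$-th success from the end changes value at most $2m-1$ times. By Lemma 14, $\Lambda$ is then at least the sum of $\log(1/p(J_i))$ over the last $m$ successes, up to $o(1)$.

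*Quantiles.* Let $\delta<\gamma<1/2$, and take $p\equiv\eta m/n$ with $\eta^m=2\gamma$. The integer $m$ is a median of $\mathrm{Bin}(n,m/n)$. By thinning, there are at least $m$ successes with probability at least $\eta^m/2=\gamma$. Also
$$m\log(1/p)=m\log(n/m)+\log\frac1{2\gamma}\ge mL+\log\frac1\gamma.$$
Letting $\gamma\downarrow\delta$ completes the proof of Theorem 2(a).

*Means.* Take $p(j)=\min\{1/2,\,mK/(nj)\}$ and put $x_0=\log(n/(2m))\ge L$. For $0\le x\le x_0$, the number of successes with $J_i\ge Ke^{-x}$ is binomial, with mean tending to $mx$. In the limit, it is less than $m$ with probability at most $\min\{1,2^me^{-mx/2}\}\le2e^{-x/2}$. When it is at least $m$, we have $\Lambda\ge m(x_0-x)$. Therefore
$$M^{\rm RD}\ge m\int_0^{x_0}(1-2e^{-x/2})\,dx\ge m(L-4).\tag{16}$$

### 6.3 The second term in even dimension

Let $d=2m+2$. We may assume that $L$ exceeds a large constant, since otherwise $\omega=O(1)$ and Theorem 2(a) suffices. Put
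$$H=\log L,\qquad J=\lfloor\tfrac12H\log H\rfloor,\qquad K=\log J.$$
Then $K\ge\omega-1$ and $K\ge\log H$.

**The design.** For $1\le j\le J$, level $j$ consists of $\lceil e^{b_j}/j\rceil$ observations with $v_i=-b_j$, where $b_j=K(1+1/K)^j$. The expected number of successes on level $j$ lies in $[1/(2j),2/j]$. Since $b_J\le Ke^{J/K}\le K\sqrt L$, the levels use at most $2Je^{K\sqrt L}\le n/2$ observations. List them in increasing order of level.

If $m\ge1$, follow them by a final block made of the remaining $n'\ge n/2$ observations, each with $p_i=m/n'$. If $m=0$, give the remaining observations zero design vectors and ignore them. Take $W=\mathbb Rv+V_\rho^{2m+1}$.

**The good event.** The sequence $\delta_l=e^{-l}l^l/l!$ is decreasing. So for $m\ge1$, the final block has exactly $m$ successes with probability $\delta_m\delta_{n'-m}/\delta_{n'}\ge\delta_m$. For $m=0$ this condition is vacuous.

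Let $j$ be the highest level containing a success, or $0$ if there is none. It is independent of the final block. For $0\le t\le K/2$,
$$\mathbb P(j<Je^{-t})\le\exp\Big(-\sum_{Je^{-t}\le l\le J}\frac1{2l}\Big)\le2e^{-t/2}.\tag{17}$$

**The gain.** Suppose that $j\ge\sqrt J$ and that the final block has exactly $m$ successes. The labels after level $j$ change value at most $2m$ times. Take $z^\rho$ from Lemma 14 for this segment, with $z^\rho=0$ if the segment is empty. Put
$$z=z^\rho-\frac{\log j}{b_j}\,v\in W.$$
In the limit, the segment contributes at least $mL$ to $\ell(z)$, since $n'/m\ge n/d$ when $m\ge1$. On a level $l\le j$, the coordinates of $z$ tend to
$$\zeta_l=(1+1/K)^{l-j}\log j\ge0.$$
Level $j$ contains a success, so the levels up to $j$ contribute at least
$$\log j-\sum_{l\le j}\frac2l\,(e^{\zeta_l}-1).$$

We check that the last sum is bounded, using $K/2\le\log j\le K$.

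- For $l<j/2$ we have $\zeta_l\le Ke^{-\sqrt J/(4K)}\le1/J$. These terms sum to $O(1)$.
- For $j-l\le K$ we have $\zeta_l\le\log j-(j-l)/4$. The corresponding values of $e^{\zeta_l}$ sum to $O(j)$.
- For $j-l>K$ we have $\zeta_l\le\frac12\log j$, so $e^{\zeta_l}-1\le\zeta_l\sqrt j$. These values sum to at most $K(K+1)\sqrt j=O(j)$.

Since $2/l\le4/j$ for $l\ge j/2$, the sum is $O(1)$. Thus $\Lambda\ge mL+\log j-C$ for large $\rho$. By (17),
$$\mathbb P(\Lambda\ge mL+K-t-C)\ge\delta_m(1-2e^{-t/2})\qquad(0\le t\le K/2).\tag{18}$$

For $\delta<\delta_m$, put $t=2\log(4/(\delta_m-\delta))$. If $t\le K/2$, the right side of (18) exceeds $\delta$, so $Q_\delta\ge mL+\omega-t-C$. If $t>K/2$, then $\omega\le2t+1$, and $Q_\delta\ge mL$ suffices. For $\delta>\delta_m$, the required lower bound is Theorem 2(a).

For $d=2$, integrating (18) and using $\Lambda\ge0$ gives
$$\mathbb E\Lambda\ge K-C-4-Ke^{-K/4}\ge\omega-O(1).$$
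This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 1

(a) The lower bounds are (15) and (16). For odd $d$, the upper bound follows by integrating Theorem 2(b). For even $d$, it was proved in Section 5.2.

(b) The lower bounds are Theorem 2(a). By Theorem 3,
$$Q_\delta\le mL+u+L+Cd\log(2+u/d).$$
Since $m\ge d/4$, the last term is $o(mL+u)$ as $L\to\infty$, uniformly in $d$ and $\delta$.

Fix $\varepsilon>0$. If $m\ge1/\varepsilon$, then $L\le\varepsilon mL$. For each of the finitely many remaining values of $d$, Theorem 2(b) or the second bound of Theorem 2(c) gives $Q_\delta\le(1+o(1))(mL+u)$, uniformly in $\delta$. Hence $Q^{\rm RD}_\delta\le Q_\delta\le(1+\varepsilon+o(1))(mL+u)$, uniformly in $d\ge3$ and $\delta$. Let $\varepsilon\downarrow0$. ∎

## References

[1] H. Chardon, R. Pathak and N. Zhivotovskiy, *Beyond modern asymptotics for log-likelihood ratios in logistic regression*, arXiv:2608.02507 (2026).

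[2] K. L. Clarkson and P. W. Shor, *Applications of random sampling in computational geometry, II*, Discrete Comput. Geom. 4 (1989), 387–421.

[3] M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford, *Uniform sampling for matrix approximation*, ITCS 2015; arXiv:1408.5099.

[4] S. M. Kakade and A. Y. Ng, *Online bounds for Bayesian algorithms*, Advances in Neural Information Processing Systems 17 (2005).

[5] J. Matoušek, *Reporting points in halfspaces*, Comput. Geom. 2 (1992), 169–186.

[6] P. McMullen, *The maximum numbers of faces of a convex polytope*, Mathematika 17 (1970), 179–184.

[7] W. H. Wong and X. Shen, *Probability inequalities for likelihood ratios and convergence rates of sieve MLEs*, Ann. Statist. 23 (1995), 339–362.

[8] J. Qian, A. Rakhlin and N. Zhivotovskiy, *Refined risk bounds for unbounded losses via transductive priors*, arXiv:2410.21621.
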